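\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,euscript}

\newcommand{\E}{\EuScript{E}}
\newcommand{\W}{\EuScript{W}}
\newcommand{\PP}{\EuScript{P}}
\newcommand{\KK}{\EuScript{K}}
\newcommand{\CC}{\EuScript{C}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\HH}{\EuScript{H}}
\newcommand{\NN}{\EuScript{N}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\UU}{\pmb{U}}
\newcommand{\XX}{\pmb{X}}
\newcommand{\xx}{\pmb{x}}
\newcommand{\om}{\pmb{\omega}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\crl}{\mathrm{curl}\,}
\newcommand{\dv}{\mathrm{div}\,}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newenvironment{prf}{\par\noindent{\sc Proof}. }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{A universal Lax representation and the spectral parameters of the three-dimensional Euler--Helmholtz equations}
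\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Lax pairs of the three-dimensional incompressible Euler equations that are given by two vector fields. The pairs may be linear or nonlinear, with any finite number of pseudopotentials and coefficients of any differential order. We construct a Lax representation with values in an infinite-dimensional Lie algebra of relabellings of the Clebsch variables. The main result is that it is universal: near a generic point, essential Lax pairs up to equivalence correspond bijectively to actions of this algebra up to conjugation. In every rank, the irreducible essential linear pairs form one explicit family with exactly two non-removable parameters. One parameter is known, while the other multiplies the helicity density. We also determine which pairs belong to the Euler--Helmholtz equations, that is, do not involve the pressure.
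\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper deals with the Euler equations of an ideal incompressible fluid in three dimensions and with their vorticity form, the Euler--Helmholtz equations, see \cite{ArnoldKhesin}. Several Lax representations of these systems are known. Our aim is to find all of them within the class of vector field pairs.

A Lax pair in Lagrangian variables is due to Friedlander and Vishik \cite{FV}. In Eulerian variables, Li \cite{Li2001} found a pair for planar flows. A scalar and a vector pair for three-dimensional flows are given in \cite{LiYurov,Li2003}; the vector one is credited in \cite{LiYurov} to Childress. Morozov obtained parametric families in two dimensions \cite{Morozov2D} and a representation with two parameters $\varepsilon,\lambda$ in three dimensions \cite[Theorem 1]{Morozov}, which he then carried over to an extension of the Navier--Stokes system \cite{MorozovNS}. The non-removability of the parameter in one of the pairs of \cite{LiYurov} was shown in the first version of \cite{Morozov}. These works construct particular representations and do not address completeness.

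We first add a new parameter to the three-dimensional representations (Theorem \ref{T1}). We then construct a Lax representation with values in a Lie algebra $\kk$ of formal vector fields and prove that it is universal (Theorem \ref{T2}). No ansatz is made for the coefficients. In particular, the principal parts are allowed to depend on the pseudopotentials, as they do in dispersionless Lax pairs. Finally, we list the irreducible linear pairs of all ranks (Theorem \ref{T4}) and the pairs that do not involve the pressure (Theorem \ref{T5}). The classification is local. Operators of higher order, or with matrix principal parts, are not considered.

Several ideas come from earlier work. The description of coverings by actions of a Lie algebra goes back to Wahlquist and Estabrook \cite{WE} and was developed for all orders by Igonin \cite{Igonin}. Linearizing the zero-curvature condition is the method of Marvan \cite{Marvan}. The first step of Section 5 is a version of the characteristic property of Lax pairs proved by Calderbank and Kruglikov \cite{CK}. We use Clebsch variables \cite{Clebsch} in a form close to the vortex line representation \cite{KR}, and Brunovsk\'y's normal form \cite{Brunovsky}. The new ingredient is Theorem \ref{T3}: the expansion of the Euler equations about a moving vortex line is a tower of controllable systems, and so its module of Cartan forms is free.

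\section{Preliminaries and notation}

We use the language of \cite{KV}. Let $J^\infty$ be an infinite jet space with total derivatives $D_\mu$, and let $\E\subset J^\infty$ be the infinite prolongation of a system of {\sc pde}s. Every function is smooth and depends on finitely many coordinates, and jet spaces carry the product topology. Let $\W\subseteq\mathbb{R}^N$ be open, with coordinates $w^r$, the {\it pseudopotentials}.

A {\it Lax pair} consists of two vector fields
\begin{equation}
L_i=X_i+A_i,\qquad X_i=\sum_\mu X_i^\mu D_\mu,\qquad A_i=\sum_r A_i^r\,\partial_{w^r},\qquad i=1,2,
\label{pair}
\end{equation}
on an open subset of $\E\times\W$, such that $X_1,X_2$ are pointwise independent and $[L_1,L_2]$ lies in the span of $L_1,L_2$. It encodes the compatible system $X_i(w^r)=A^r_i$. We call $\mathrm{span}(X_1,X_2)$ the {\it principal plane}. Two pairs are {\it equivalent} if their spans are related by a gauge transformation $w\mapsto\tilde w(\theta,w)$, $\theta\in\E$, of any differential order.

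A pair is {\it linear of rank $N$} if $\W=\mathbb{C}^N$, the real fields $X_i$ do not depend on $w$, and the $A_i$ are $\mathbb{C}$-linear in $w$. For such pairs we use linear gauge transformations. A linear pair is {\it irreducible} if it has no invariant complex subbundle other than zero and the whole bundle.

Extend the coefficients in \eqref{pair} to $J^\infty\times\W$. The obstruction to compatibility, $L_1\wedge L_2\wedge[L_1,L_2]$, vanishes on $\E\times\W$. The pair is {\it fake} near a point if, for some extension, the differentials of the components of the obstruction also vanish on $\E\times\W$ near that point. The compatibility conditions of a fake pair thus contain no term linear in the equations. A pair is {\it essential} if it is nowhere fake.

We write $d_V$ for the Cartan differential, with $w$ treated as a parameter. It commutes with $D_\mu$ and $\partial_{w^r}$. The fields $L_i$ act on Cartan forms by Lie derivatives. Suppose that $L_i=D_i+c_i$, where $c_1,c_2$ lie in the module $V$ spanned by the $\partial_{w^r}$ and the remaining total derivatives, if there are any. Let $\nabla_i$ act on $V$-valued Cartan forms by the Lie derivative on the form and by $\mathrm{ad}\,L_i$ on $V$. Applying $d_V$ to the components of the commutator gives
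\begin{equation}
d_V[L_1,L_2]=\nabla_1(d_Vc_2)-\nabla_2(d_Vc_1).
\label{lin}
\end{equation}

Let $\A$ be a ring of germs of functions with two commuting derivations. We consider $\A$-modules with commuting operators $\nabla_1,\nabla_2$ that satisfy the Leibniz rule over these derivations. Such a module is {\it differentially free} if it has an $\A$-basis of the form $\{\nabla_1^i\nabla_2^je_r\}$, where $i,j\ge0$ and $r$ runs over some set.

\begin{lemma}\label{L1}
Let $\CC$ be differentially free and let $V$ be arbitrary. Then $\nabla_1$ is injective on $\CC\otimes V$ and on $\Lambda^2\CC\otimes V$. If $\eta_1,\eta_2\in\CC\otimes V$ and $\nabla_1\eta_2=\nabla_2\eta_1$, then $\eta_i=\nabla_i\zeta$ for some $\zeta\in\CC\otimes V$.
\end{lemma}

\begin{prf}
The element $\nabla_1^i\nabla_2^j(e_r\otimes v)$ equals $(\nabla_1^i\nabla_2^je_r)\otimes v$ plus terms with smaller $i+j$. Hence each element of $\CC\otimes V$ is uniquely a finite sum $\sum\nabla_1^i\nabla_2^j(e_r\otimes v_{ijr})$. So $\CC\otimes V$ is a free module over the polynomial ring $\mathbb{R}[\nabla_1,\nabla_2]$, which gives both claims about it. The remaining claim follows from the inclusion $\Lambda^2\CC\otimes V\subset\CC\otimes(\CC\otimes V)$.
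\end{prf}

The scalar product in $\mathbb{R}^3$ is denoted by $\langle\cdot,\cdot\rangle$ and the Lie derivative of tensors by $\mathcal{L}$.

\section{The Euler--Helmholtz equations and their Lax representations}

The Euler equations for the velocity $\UU(t,\xx)$ and the pressure $p(t,\xx)$ are
\begin{equation}
\pmb{G}:=\UU_t+\sum_iU^i\,\UU_{x^i}+\mathrm{grad}\,p=0,\qquad \dv\UU=0.
\label{euler}
\end{equation}
With $\om=\crl\UU$, elimination of $p$ gives the Euler--Helmholtz equations
\begin{equation}
\pmb{F}:=\om_t+[\UU,\om]=0,\qquad \dv\UU=0.
\label{EH}
\end{equation}
Here $\pmb{F}=\crl\pmb{G}-\om\,\dv\UU$ identically. From now on $\E$ is the part of the infinite prolongation of \eqref{euler} where $\om\ne0$. Put
\[
M=D_t+\sum_iU^iD_{x^i},\quad \Omega=\sum_i\omega^iD_{x^i},\quad
h=\langle\UU,\om\rangle,\quad l=\tfrac12\langle\UU,\UU\rangle-p.
\]
Then
\begin{equation}
[M,\Omega]=\sum_iF^iD_{x^i},\qquad M(h)-\Omega(l)=\langle\om,\pmb{G}\rangle+\langle\UU,\pmb{F}\rangle.
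\label{hel}
\end{equation}
On $\E$ the second identity is the classical conservation law of helicity \cite{Moffatt}.

\begin{theorem}\label{T1}
Let $n\ge0$, and let $\psi$ be a complex symmetric covariant $n$-tensor with $\om\,\lrcorner\,\psi=0$. For all $\lambda,\kappa\in\mathbb{C}$, the system
\begin{equation}
\left\{\begin{array}{rcl}
\psi_t+\mathcal{L}_{\UU}\psi&=&\kappa\,l\,\psi,\\
\mathcal{L}_{\om}\psi&=&(\lambda+\kappa\,h)\,\psi
\end{array}\right.
\label{irr}
\end{equation}
is a linear Lax pair of rank $n+1$ for \eqref{euler}. For all $\varepsilon,\lambda,\kappa\in\mathbb{R}$, the following system for a vector field $\XX$ is compatible by virtue of \eqref{euler}:
\begin{equation}
\left\{\begin{array}{rcl}
\XX_t+[\UU,\XX]&=&\kappa\,l\,\om,\\
{[\om,\XX]}&=&(\lambda+\kappa\,h)\,\om,\\
\dv\XX&=&\kappa\,h-3\,\varepsilon.
\end{array}\right.
\label{aff}
\end{equation}
\end{theorem}

\begin{prf}
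On $\E$ the operators $D_t+\mathcal{L}_{\UU}$ and $\mathcal{L}_{\om}$ commute and annihilate $\om$. They therefore preserve the condition $\om\,\lrcorner\,\psi=0$, which defines a bundle of rank $n+1$. Cross-differentiation of the first two equations of either system gives $\kappa\,(M(h)-\Omega(l))=0$, which holds by \eqref{hel}. The divergences of the first two equations of \eqref{aff} say that $M$ and $\Omega$ annihilate $\dv\XX-\kappa h$, in agreement with the third equation.
\end{prf}

The representation of \cite[Theorem 1]{Morozov} is the case $\kappa=0$ of \eqref{aff}. To see this, replace $t$ by $-t$ and put $\UU=\crl\pmb{u}$, $\XX=\crl\pmb{s}-\varepsilon\sum_ix^i\partial_{x^i}$.

We now construct the universal representation. A point $\theta\in\E$ is a formal power series solution of \eqref{euler} at a base point $(t_0,\xx_*)$. Consider the space-time form
\[
\alpha=\langle\UU,d\xx\rangle-\left(p+\tfrac12\langle\UU,\UU\rangle\right)dt .
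\]
We have $\alpha(M)=l$ and $\alpha(\Omega)=h$. The equation $\pmb{G}=0$ is equivalent to $M\,\lrcorner\,d\alpha=0$, and the kernel of $d\alpha$ is spanned by $M$ and $\Omega$.

A {\it Clebsch frame} at $\theta$ is a quadruple $(a,b,\sigma,\varphi)$ of formal series at the base point such that $a,b$ have no constant terms and
\begin{equation}
\alpha=d\varphi+a\,db,\qquad M(\sigma)=0,\qquad\Omega(\sigma)=1.
\label{clebsch}
\end{equation}
Since $d\alpha=da\wedge db$, it follows that
\begin{equation}
M(a)=M(b)=\Omega(a)=\Omega(b)=0,\qquad M(\varphi)=l,\qquad\Omega(\varphi)=h.
\label{transport}
\end{equation}
So $(t,a,b,\sigma)$ are formal coordinates in which $M=\partial_t$ and $\Omega=\partial_\sigma$. At fixed $t$ the volume form is $da\wedge db\wedge d\sigma$.

Frames exist. Suppose, for example, that $\omega^3\neq0$. On the plane $t=t_0$, $x^3=x_*^3$ put
\[
a=\int_{x^1_*}^{x^1}\omega^3\,dx^1,\qquad b=x^2-x^2_*,\qquad\sigma=0,
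\]
and let $\varphi$ be the primitive of $\alpha-a\,db$ that vanishes at the base point. Extend these series off the plane by \eqref{transport} and the equations for $\sigma$, which are compatible by \eqref{hel}. The form $\alpha-d\varphi-a\,db$ and its differential have zero contraction with $M$ and $\Omega$, and the form restricts to zero on the plane. Hence it vanishes.

Let $\PP\to\E$ be the bundle of Clebsch frames. Functions on $\PP$ are smooth functions of $\theta$ and finitely many Taylor coefficients of the frame. The construction just given is a local section $s$ of $\PP$, rational in the jet variables. We fix this section.

Series annihilated by $M$ and $\Omega$ are series in $a,b$. Hence any two frames at $\theta$ are related by a unique transformation
\[
(a,b,\sigma,\varphi)\mapsto\big(\bar a(a,b),\ \bar b(a,b),\ \sigma+f(a,b),\ \varphi+S(a,b)\big),\quad dS=a\,db-\bar a\,d\bar b,
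\]
where $(\bar a,\bar b)$ is a formal area-preserving map fixing the origin. These transformations form a group $\KK$, and $s$ identifies $\PP$ locally with $\E\times\KK$. The Lie algebra $\kk$ of $\KK$ consists of the formal vector fields
\begin{equation}
\xi=H_b\,\partial_a-H_a\,\partial_b+f\,\partial_\sigma+(a\,H_a-H+c)\,\partial_\varphi,
\label{k}
\end{equation}
where $H,f\in\mathbb{R}[[a,b]]$, $H$ has no terms of degree less than two, and $c\in\mathbb{R}$.

For $k\ge1$ let $V_k\subset\kk$ consist of the fields with $c=0$ and with $H,f$ homogeneous of degrees $k+1,k$. Dropping the $\partial_\varphi$-component identifies $V_k$ with the divergence-free fields in $(a,b,\sigma)$ whose coefficients are homogeneous polynomials of degree $k$ in $a,b$. We have
\[
\kk=\mathbb{R}\,\partial_\sigma\oplus\mathbb{R}\,\partial_\varphi\oplus\prod_{k\ge1}V_k,\qquad
[V_i,V_j]\subset V_{i+j-1},\qquad\dim V_k=2k+3,
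\]
and $\partial_\sigma,\partial_\varphi$ are central. An {\it action} of $\kk$ is a homomorphism $\rho$ into the germs of vector fields at a point of $\W$ that vanishes on the ideal $\kk_n=\prod_{k>n}V_k$ for some $n$. Two actions are {\it conjugate} if they are related by a germ of a diffeomorphism.

Prolongation gives a homomorphism $\xi\mapsto\hat\xi$ from $\kk$ to vector fields on $\PP$. By \eqref{transport}, the total derivatives $M,\Omega$ preserve the conditions $a=b=0$. They therefore lift to commuting vector fields $\tM,\tO$ on $\PP$, which commute with every $\hat\xi$. Define $\kk$-valued functions $\mathsf{A}_1,\mathsf{A}_2$ on the domain of $s$ by
\begin{equation}
s_*M=\tM+\hat{\mathsf{A}}_1,\qquad s_*\Omega=\tO+\hat{\mathsf{A}}_2.
\label{defA}
\end{equation}
The left-hand sides commute, so
\[
M(\mathsf{A}_2)-\Omega(\mathsf{A}_1)+[\mathsf{A}_1,\mathsf{A}_2]=0 .
\]
Thus every action $\rho$ defines a Lax pair
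\begin{equation}
L_1=M+\rho(\mathsf{A}_1),\qquad L_2=\Omega+\rho(\mathsf{A}_2).
\label{univ}
\end{equation}

Our main result is that there are no other essential pairs. It refers to the {\it generic} points of $\E$, defined in Section 4. They form a dense residual set that does not depend on the Lax pair.

\begin{theorem}\label{T2}
{\rm(i)} A Lax pair of \eqref{euler} is essential if and only if its principal plane is spanned by $M$ and $\Omega$.

{\rm(ii)} Let $\theta\in\E$ be generic and $w_0\in\W$. Every germ at $(\theta,w_0)$ of an essential Lax pair is equivalent to \eqref{univ} for some action $\rho$ of $\kk$. Two actions give equivalent germs if and only if they are conjugate.
\end{theorem}

The proof occupies the next two sections.

\section{The equations along a vortex line}

Take $(t,a,b,\sigma)$ as independent variables. A point of $\PP$ becomes a formal solution $\xx,\varphi$, at a point with $a=b=0$, of the system
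\[
\langle\xx_t,d\xx\rangle=d\varphi+a\,db,\qquad\det(\xx_a,\xx_b,\xx_\sigma)=1,
\]
where $d$ is taken at fixed $t$. Conversely, such a solution gives a point of $\PP$ with $\UU=\xx_t$ and $p=\frac12\langle\xx_t,\xx_t\rangle-\varphi_t$.

Write $\xx=\sum_{k\ge0}\xx_k$, with $\xx_k$ homogeneous of degree $k$ in $a,b$, and put $\varphi_0=\varphi|_{a=b=0}$. We regard $\varphi_0$ and the coefficients of the $\xx_k$ as unknown functions of $(t,\sigma)$. Then $\tM,\tO$ are the total derivatives in $t,\sigma$; we also denote them by a dot and a prime. The system is equivalent to the {\it level zero} equation
\begin{equation}
\varphi_0'=\langle\dot\xx_0,\xx_0'\rangle
\label{lev0}
\end{equation}
together with
\[
\Delta:=\det(\xx_a,\xx_b,\xx_\sigma)-1=0,\qquad \Sigma:=\sum_id\dot x^i\wedge dx^i-da\wedge db=0,
\]
since $\varphi$ is recovered from $\varphi_0$ by integration.

Write $\Sigma=P\,da\wedge db+(Q_1da+Q_2db)\wedge d\sigma$ and $Q=aQ_1+bQ_2$. The form $\Sigma$ is closed identically. So if $P=0$, then $Q_1da+Q_2db$ is closed in $a,b$, and by Euler's formula it vanishes exactly when $Q=0$. Thus $\Delta=\Sigma=0$ is equivalent to the {\it level $k$} equations
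\begin{equation}
\Delta^{(k-1)}=0,\qquad P^{(k-1)}=0,\qquad Q^{(k)}=0,\qquad k\ge1,
\label{levk}
\end{equation}
where superscripts denote homogeneous components in $a,b$.

The three groups in \eqref{levk} consist of $k$, $k$ and $k+1$ scalar equations. They involve only $\xx_0,\dots,\xx_k$. The first group contains no $t$- or $\sigma$-derivatives of $\xx_k$, and the other two contain only the derivative $\dot\xx_k$. For $k\ge2$ all of them are affine in $\xx_k,\dot\xx_k$.

We next linearize. Write a variation as $\delta\xx=Z^a\xx_a+Z^b\xx_b+Z^\sigma\xx_\sigma$, and let $g_{ij}=\langle\xx_i,\xx_j\rangle$ for $i,j\in\{a,b,\sigma\}$. On a solution we have
\[
\delta\langle\dot\xx,d\xx\rangle-d\langle\dot\xx,\delta\xx\rangle
=\langle\delta\dot\xx,d\xx\rangle-\langle\delta\xx,d\dot\xx\rangle
=g\dot Z+Z\,\lrcorner\,(da\wedge db).
\]
Hence
\[
\delta\Delta=\dv Z,\qquad\delta\Sigma=d\big(g\dot Z+Z\,\lrcorner\,(da\wedge db)\big).
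\]
This is the familiar Lagrangian form of the linearized equations, cf.\ \cite{EMP}.

From now on $g$ stands for its value $\mathsf{T}^{\top}\mathsf{T}$ at $a=b=0$, where $\mathsf{T}=(\xx_a,\xx_b,\xx_\sigma)|_{a=b=0}$. Keep the levels below $k$ fixed, and let $Z$ now denote the leading part $\mathsf{T}^{-1}\delta\xx_k$. The linearization of \eqref{levk} is
\begin{equation}
\partial_aZ^a+\partial_bZ^b=0,\qquad\partial_a(g\dot Z)_b=\partial_b(g\dot Z)_a,\qquad(g\dot Z)_\sigma=0.
\label{linlev}
\end{equation}
The first condition has rank $k$ and says that $Z\in V_k$. The other two say that $\dot Z=g^{-1}d\Theta$ for a homogeneous polynomial $\Theta(a,b)$ of degree $k+1$. This field lies in $V_k$ exactly when
\[
g^{aa}\Theta_{aa}+2g^{ab}\Theta_{ab}+g^{bb}\Theta_{bb}=0.
\]
Define $z,m\in\mathbb{C}$ by
\[
g^{aa}+2z\,g^{ab}+z^2g^{bb}=0,\quad\mathrm{Im}\,z>0,\qquad
m=\frac{g^{\sigma a}+z\,g^{\sigma b}}{g^{ab}+z\,g^{bb}}.
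\]
The admissible $\Theta$ are spanned by the real and imaginary parts of $(a+zb)^{k+1}$. Therefore \eqref{linlev} is the control system
\begin{equation}
\dot Z=y_1\,\mathrm{Re}\,v+y_2\,\mathrm{Im}\,v,\qquad v=(a+zb)^k(\partial_b-z\,\partial_a+m\,\partial_\sigma),
\label{control}
\end{equation}
with state $Z\in V_k$ and arbitrary controls $y_1,y_2$. In particular, the last $2k+1$ conditions in \eqref{linlev} have full rank with respect to $\dot Z\in V_k$. These rank computations use only the invertibility of $\mathsf{T}$.

So the first group in \eqref{levk} locally expresses $k$ coefficients of $\xx_k$ through the other $2k+3$, the {\it states}, and the lower levels. The remaining equations can be solved for the $t$-derivatives of $2k+1$ states. This is an evolution system, so it has no integrability conditions. For $k\ge2$ the equations are affine, so every formal solution of the levels below $k$ extends to level $k$. We obtain the following local coordinates on $\PP$, besides $t$ and $\sigma$:
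\begin{itemize}
\item at level zero, all derivatives of $\xx_0$ and all $t$-derivatives of $\varphi_0$;
\item at level $k\ge1$, all $\sigma$-derivatives of $2k+1$ states and all derivatives of the other two states.
\end{itemize}
Derivatives of order zero are included.

For $j\ge0$ let $B_{k,j}\subset V_k$ be the span of the real and imaginary parts of $\tM^iv$, $0\le i<j$. An element of $\KK$ acts on $g$ and on these spaces by a constant linear change of $(a,b,\sigma)$. Hence $\dim B_{k,j}$ is a function on $\E$.

We call $\theta\in\E$ {\it generic} if $\om\times\Omega(\UU)\ne0$ at $\theta$ and each function $\dim B_{k,j}$ is constant in some neighbourhood of $\theta$. The first condition defines an open dense set. So does each of the others, because ranks are bounded and lower semicontinuous. By Baire's theorem, generic points are dense.

\begin{lemma}\label{L2}
At a generic point, for every $k\ge1$ there is $j$ such that $B_{k,j}=V_k$.
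\end{lemma}

\begin{prf}
Choose $j\ge1$ with $B_{k,j}=B_{k,j+1}$ at the point. By genericity this holds on a neighbourhood where both spaces have constant dimension. There $B_{k,j}$ is $\tM$-invariant, so it contains the real and imaginary parts of all $\tM^iv$. It suffices to find one point of this neighbourhood where these vectors span $V_k$.

For a real linear form $\ell$ on $V_k$ we have $\ell(v)=q_1(z)+m\,q_2(z)$ with real polynomials $q_1,q_2$. The field $v$ has the form \eqref{k} with $H=-(a+zb)^{k+1}/(k+1)$ and $f=m\,(a+zb)^k$. So $q_1=q_2=0$ only if $\ell=0$. If $\ell$ annihilates all $\tM^iv$ at a point, then the Taylor series of $z,m$ in $t$ satisfy
\[
q_1(z(t))+m(t)\,q_2(z(t))=0.
\]
This forces $\ell=0$ whenever $z(t)$ is a nonconstant polynomial and $m(t)$ is a divergent series.

It remains to show that such points are dense. Let $\varpi$ be the constant matrix of $da\wedge db$. The level one equations read $\det\mathsf{T}=1$ and $\dot{\mathsf{T}}^\top\mathsf{T}-\mathsf{T}^\top\dot{\mathsf{T}}=\varpi$. The latter is equivalent to
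\begin{equation}
2\,\mathsf{T}^\top\dot{\mathsf{T}}=\dot g-\varpi.
\label{Tg}
\end{equation}
The functions $z,m,g^{bb}$ are coordinates on the unimodular positive definite matrices. By adding to $z,m$ series of arbitrarily high order in $t-t_0$, we can make $z(t)$ a nonconstant polynomial and $m(t)$ divergent. Solve \eqref{Tg} with the new $g$ and the old value of $\mathsf{T}$ at $t=t_0$. Then $\mathsf{T}^\top\mathsf{T}=g$ and $\det\mathsf{T}=1$. Recover $\xx_0$ and $\varphi_0$ by integration in $\sigma$, keeping their initial values. The new solution of levels zero and one is arbitrarily close to the old one. By the description of coordinates above, it extends to a point of the given neighbourhood.
\end{prf}

Let $\A$ be the ring of germs of functions at a point of $\PP$. Let $\CC$ be the $\A$-module of Cartan forms, spanned by the forms $d_Vf=df-\dot f\,dt-f'd\sigma$.

\begin{theorem}\label{T3}
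Over a generic point of $\E$, the module $\CC$ is differentially free with respect to $\tM,\tO$.
\end{theorem}

\begin{prf}
Let $\CC_k$ be spanned by the Cartan differentials of the coordinates of levels at most $k$. It is invariant under $\tM,\tO$. It suffices to prove that $\CC_0$ and all $\CC_k/\CC_{k-1}$ are differentially free, since lifts of their generators then generate $\CC$ freely.

Over the ring of total differential operators, $\CC_0$ is generated by $d_V\xx_0$ and $d_V\varphi_0$, subject only to the linearization of \eqref{lev0}. Since $\xx_0'\times\dot\xx_0'=\om\times\Omega(\UU)\neq0$, we may use instead the generators
\[
\begin{aligned}
e_1&=d_V\varphi_0-\langle\dot\xx_0,d_V\xx_0\rangle,&\qquad e_2&=\langle\xx_0',d_V\xx_0\rangle,\\
e_3&=\langle\xx_0'\times\dot\xx_0',d_V\xx_0\rangle,& e_4&=\langle\dot\xx_0',d_V\xx_0\rangle.
\end{aligned}
\]
The relation becomes $2e_4=\dot e_2-e_1'$. Hence $e_1,e_2,e_3$ are free generators.

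Let $k\ge1$. In $\CC_k/\CC_{k-1}$ the form $Z=\mathsf{T}^{-1}d_V\xx_k$ takes values in $V_k$ and satisfies \eqref{control} for uniquely determined forms $y_1,y_2$. By the description of coordinates, this quotient has an $\A$-basis consisting of the components of the $\tO^jZ$ and the forms $\tO^j\tM^iy_1$, $\tO^j\tM^iy_2$. Let $\HH$ be the span of the basis elements with $j=0$. It suffices to find two elements whose $\tM$-derivatives form a basis of $\HH$. Indeed, the $\tO$-derivatives of any basis of $\HH$ form a basis of the quotient, by triangularity in $j$.

We follow Brunovsk\'y's argument. For $j\ge0$ put
\[
\begin{aligned}
\HH_j&=\{\ell(Z)\mid\ell\in\A\otimes V_k^*,\ \ell(B_{k,j})=0\},\\
\HH_{-j}&=\HH_0+\mathrm{span}\{\tM^iy_1,\tM^iy_2\mid i<j\}.
\end{aligned}
\]
By genericity, this is a decreasing filtration of $\HH$ with free quotients. By Lemma \ref{L2}, $\HH_j=0$ for large $j$.

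If $j\ge0$ and $\ell(B_{k,j+1})=0$, then $\tM(\ell(Z))=\dot\ell(Z)$ and $\dot\ell(\tM^iv)=-\ell(\tM^{i+1}v)$ for $i\le j$. So $\dot\ell$ annihilates $B_{k,j}$. It annihilates $B_{k,j+1}$ at our point exactly when $\ell$ annihilates $B_{k,j+2}$ there. Thus $\tM$ induces $\A$-linear maps
\[
\HH_{j+1}/\HH_{j+2}\longrightarrow\HH_j/\HH_{j+1}
\]
that are injective at the point, and hence split. For $j<0$ the corresponding maps are isomorphisms of modules of rank two, by \eqref{control}. Start with a basis of the last nonzero $\HH_j$, apply $\tM$, complete the result to a basis of the next quotient, and continue. This produces exactly two elements with the required property.
\end{prf}

Theorem \ref{T3} remains true when the functions also depend on parameters such as $w$. If $\tM f=0$, then $\tM(d_Vf)=0$, and so $d_Vf=0$ by Lemma \ref{L1}. Therefore, for germs over a generic point,
\begin{equation}
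\tM f=0\quad\Longrightarrow\quad f\text{ depends only on }\sigma\text{ and the parameters}.
\label{ker}
\end{equation}

\section{Classification of the Lax pairs}

We now prove Theorem \ref{T2}. At a covector $(\nu_0,\pmb\nu)$ the symbol of \eqref{euler} has determinant $-\tau^2\langle\pmb\nu,\pmb\nu\rangle$, where $\tau=\nu_0+\langle\UU,\pmb\nu\rangle$. So the system can locally be written in Cauchy--Kovalevskaya form. Consequently, along $\E\times\W$, the differentials of functions vanishing on $\E\times\W$ form a free module $\NN$. Its basis consists of the forms $d_VD_IG^i$ and $d_VD_I\dv\UU$, where $I$ runs over all multi-indices.

\medskip\noindent
{\it Step 1. If $M$ is not in the principal plane at a point, then the pair is fake near that point.}

On the annihilator of the principal plane, neither $\tau$ nor $\langle\pmb\nu,\pmb\nu\rangle$ vanishes identically. So this annihilator contains a non-characteristic covector. Choose linear coordinates in space-time such that, at the given point, the principal plane is spanned by $D_1,D_2$ and the differential of the fourth coordinate is this covector. Normalize the pair to $L_i=D_i+c_i$ as in \eqref{lin}. Then $[L_1,L_2]=0$.

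Solve \eqref{euler} for the derivatives of $(u^\beta)=(\UU,p)$ in the fourth direction. The Cartan forms of order at most $n$ on $\E$ have the basis $D_1^iD_2^jD_3^k\,d_Vu^\beta$, $i+j+k\le n$. At the given point, the form $L_1^iL_2^jD_3^k\,d_Vu^\beta$ agrees with the corresponding basis form up to terms of lower order. Hence these forms are also a basis over the ring of germs. So the module of Cartan forms of $\E$ is differentially free with respect to $L_1,L_2$. By \eqref{lin} and Lemma \ref{L1}, $d_Vc_i=\nabla_i\zeta$ on $\E\times\W$ for some $\zeta$.

Extend $c_i$ and $\zeta$ to $J^\infty\times\W$. Along $\E\times\W$ the differences $d_Vc_i-\nabla_i\zeta$ belong to $\NN\otimes V$. We make them zero by adding to $c_i$ terms that vanish on $\E\times\W$. Along $\E\times\W$ the operators $\nabla_i$ commute and do not depend on the extension. Now \eqref{lin} gives $d_V[L_1,L_2]=[\nabla_1,\nabla_2]\zeta=0$ there. Since $D_\mu$ and $\partial_{w^r}$ are tangent to $\E\times\W$, the full differentials of the components of $[L_1,L_2]$ vanish too.

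\medskip\noindent
{\it Step 2. If $M$ is in the principal plane on an open set, then so is $\Omega$.}

Write $L_1=M+A_1$ and $L_2=Y+A_2$, with $Y(t)=0$. The commutator annihilates $t$, so it is proportional to $L_2$. Suppose that $Y$ is not proportional to $\Omega$ at some point. Then $(Y(a),Y(b))\neq0$ there. After a rotation of $(a,b)$ we have $Y(a)\ne0$ on an open subset of $\PP\times\W$.

Regard the frame as a set of additional unknowns subject to \eqref{clebsch}, and put $\bar L=L_2/Y(a)$. The commutator $[L_1,\bar L]$ is proportional to $\bar L$ and annihilates $a$, so it is zero. Hence $L_1$ annihilates all the expressions $\bar L^i(\sigma)$. Setting $a=b=0$ in them, we obtain functions $\gamma_1,\gamma_2,\dots$ on our subset of $\PP\times\W$ that are annihilated by $\tM+A_1$. The prolongation of $\xi_j=a^j\partial_\sigma\in\kk$ commutes with $\bar L$, and $\bar L(a)=1$. Therefore, on $\PP\times\W$,
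\begin{equation}
\hat\xi_j(\gamma_i)=j!\,\delta_{ij},\qquad\hat\xi_j(\sigma)=0,\qquad i,j\ge1.
\label{gamma}
\end{equation}

Let $r\le N$ be the maximal rank of the matrix $(\partial\gamma_i/\partial w)_{i\ge1}$ on this subset. It is attained by some $\gamma_{i_1},\dots,\gamma_{i_r}$ on an open set, and hence over a generic point of $\E$. Take $j\ge1$ different from $i_1,\dots,i_r$. By maximality, near that point
\[
\gamma_j=\Psi(\pi,\gamma_{i_1},\dots,\gamma_{i_r}),\qquad\pi\in\PP.
\]
Applying $\tM+A_1$ gives $\tM\Psi=0$, with the last $r$ arguments treated as parameters. By \eqref{ker}, $\gamma_j$ is a function of $\sigma,\gamma_{i_1},\dots,\gamma_{i_r}$. Applying $\hat\xi_j$ now contradicts \eqref{gamma}.

\medskip\noindent
{\it Step 3. A pair whose principal plane is spanned by $M,\Omega$ is essential.}

Normalize the pair so that $X_1=M$ and $X_2=\Omega$. Then $[L_1,L_2]=0$. Any extension has principal parts $M+Y_1$ and $\Omega+Y_2$, where the $Y_i$ vanish on $\E\times\W$. Let $V$ now be the module of total vector fields modulo $M,\Omega$, with $\nabla_1,\nabla_2$ induced by $\mathrm{ad}\,M$, $\mathrm{ad}\,\Omega$. Suppose that the extension makes the pair fake. Applying $d_V$ to the principal part of its commutator gives
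\begin{equation}
d_V\pmb{F}=\nabla_2\eta_1-\nabla_1\eta_2\quad\text{in }\NN\otimes V,\qquad\eta_i=d_VY_i.
\label{ess}
\end{equation}

Filter $\NN$ by $|I|$. On symbols, $\nabla_1$ and $\nabla_2$ act as multiplication by the independent linear forms $\tau$ and $\langle\om,\pmb\nu\rangle$. The left-hand side of \eqref{ess} has order one. So if $(\eta_1,\eta_2)$ has positive order, its leading symbol is a multiple of $(\tau,\langle\om,\pmb\nu\rangle)$. Subtracting a suitable $(\nabla_1\zeta,\nabla_2\zeta)$ then lowers the order and preserves \eqref{ess}. We may thus assume that the $\eta_i$ have order zero.

It follows that the symbol $\pmb\nu\times d_V\pmb{G}$ of $d_V\pmb{F}$ vanishes modulo $\om$ whenever $\tau=\langle\om,\pmb\nu\rangle=0$. This is false, because $\pmb\nu\times\om$ is not proportional to $\om$ for nonzero $\pmb\nu\perp\om$. Steps 1--3 prove (i).

\medskip\noindent
{\it Step 4. An essential pair becomes trivial on $\PP$.}

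By (i) we may take $L_1=M+A_1$ and $L_2=\Omega+A_2$. They lift to commuting fields $\tL_1=\tM+A_1$ and $\tL_2=\tO+A_2$ near $(s(\theta),w_0)\in\PP\times\W$. Let $V$ be spanned by the $\partial_{w^r}$. By \eqref{lin}, Theorem \ref{T3} and Lemma \ref{L1}, there is $\zeta\in\CC\otimes V$ with $\nabla_i\zeta=d_VA_i$. Consider the connection form
\[
\Gamma=A_1\,dt+A_2\,d\sigma+\zeta
\]
on $\PP$, with values in vector fields on $\W$. Its curvature $R=d\Gamma+\frac12[\Gamma,\Gamma]$ is
\[
[\tL_1,\tL_2]\,dt\wedge d\sigma+dt\wedge(\nabla_1\zeta-d_VA_1)+d\sigma\wedge(\nabla_2\zeta-d_VA_2)+d_V\zeta+\tfrac12[\zeta,\zeta].
\]
The first three terms vanish, so $R\in\Lambda^2\CC\otimes V$. The $dt$-component of the Bianchi identity gives $\nabla_1R=0$. Hence $R=0$ by Lemma \ref{L1}.

The form $\Gamma$ involves only finitely many coordinates. The Frobenius theorem therefore gives a germ $\Phi\colon\PP\times\W\to\W$, invertible in $w$, such that
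\[
\tL_1\Phi=\tL_2\Phi=0,\qquad\Phi(s(\theta),w)=w.
\]
In the coordinates $(\pi,\Phi)$ the fields $\tL_i$ are $\tM,\tO$. So, by \eqref{ker}, every common first integral of $\tL_1,\tL_2$ is a function of $\Phi$.

\medskip\noindent
{\it Step 5. Construction and uniqueness of the action.}

Let the fields $\hat\xi$ act trivially on $w$. They commute with $\tL_i$, because the $A_i$ are pulled back from $\E\times\W$. Hence $\hat\xi\Phi$ is again a first integral, and
\begin{equation}
\hat\xi\,\Phi=\rho(\xi)\circ\Phi
\label{rho}
\end{equation}
for a unique vector field $\rho(\xi)$ on $\W$. The fields $\hat\xi$ and $\rho(\xi)$ are related by the submersion $\Phi$, so $\rho$ is a homomorphism. It vanishes on some $\kk_n$, because $\Phi$ involves finitely many Taylor coefficients.

Let $\tilde w$ be the pullback of $\Phi$ to $\E\times\W$ by the section $s$. Then \eqref{defA} and \eqref{rho} give $L_i\tilde w=\rho(\mathsf{A}_i)\circ\tilde w$. So the gauge transformation $w\mapsto\tilde w$ takes the pair to \eqref{univ}.

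Any two complete sets of first integrals differ by a diffeomorphism of $\W$, and gauge transformations preserve the fields $\hat\xi$. Hence the conjugacy class of $\rho$ depends only on the equivalence class of the pair.

It remains to check that the construction, applied to \eqref{univ}, returns the given action $\rho$. Solve \eqref{rho} along the fibres of $\PP\to\E$, with $\Phi=w$ on the section $s$. This is possible by the Frobenius theorem, since $\rho$ is an action of a finite-dimensional quotient of $\kk$. By \eqref{defA}, the functions $\tL_i\Phi$ vanish on the section. Along the fibres they satisfy the linear homogeneous equations
\[
\hat\xi(\tL_i\Phi)=\big(\partial_w\rho(\xi)\circ\Phi\big)\,\tL_i\Phi .
\]
So they vanish identically, and $\Phi$ is a complete set of first integrals with action $\rho$. Finally, conjugate actions plainly give equivalent pairs. This proves (ii). \hfill$\Box$

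\section{Linear Lax pairs and non-removable parameters}

For a linear pair, Steps 4 and 5 apply with $V=\A\otimes\mathfrak{gl}_N(\mathbb{C})$, and then $\Phi$ and $\rho$ are linear in $w$. So germs of essential linear pairs of rank $N$ at a generic point are classified by the $N$-dimensional representations of $\kk$ that vanish on some $\kk_n$.

\begin{theorem}\label{T4}
At a generic point, every germ of an irreducible essential linear Lax pair of rank $n+1$ is equivalent to \eqref{irr} for exactly one $(\lambda,\kappa)\in\mathbb{C}^2$. All the pairs \eqref{irr} are essential and irreducible. No gauge transformation, of any order and on any open subset of $\E$, changes $\lambda$ or $\kappa$.
\end{theorem}

\begin{prf}
The map $\Phi$ turns an invariant subbundle into a family of subspaces that is constant along $\tM$ and $\tO$. By \eqref{ker} the family is constant, and by \eqref{rho} this subspace is $\rho$-invariant. Conversely, a $\rho$-invariant subspace gives an invariant subbundle of \eqref{univ}. So irreducible pairs correspond to irreducible representations.

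The quadratic Hamiltonians span a subalgebra $\mathfrak{sl}_2\subset V_1$. Consider the ideal
\[
\mathfrak{n}=\mathrm{span}(a\,\partial_\sigma,b\,\partial_\sigma)\oplus\prod_{k\ge2}V_k .
\]
Its image in any quotient $\mathfrak{g}=\kk/\kk_j$, $j\ge1$, is solvable and has no trivial $\mathfrak{sl}_2$-summand. The image therefore lies in $[\mathfrak{g},\mathrm{rad}\,\mathfrak{g}]$, which acts by zero in every finite-dimensional irreducible representation \cite[Ch.~I, \S5.3]{Bourbaki}. Now $\kk/\mathfrak{n}=\mathfrak{sl}_2\oplus\mathbb{R}\partial_\sigma\oplus\mathbb{R}\partial_\varphi$. By Schur's lemma, an irreducible representation is determined by its dimension and the two scalars by which $\partial_\sigma,\partial_\varphi$ act.

For \eqref{irr}, use the spatial differentials of $a,b$ to write
\[
\psi=e^{\lambda\sigma+\kappa\varphi}\sum_{j=0}^n\Phi_j\,(da)^j(db)^{n-j}.
\]
By \eqref{clebsch} and \eqref{transport}, the $\Phi_j$ form a complete set of first integrals. The algebra $\mathfrak{sl}_2$ acts on them irreducibly, and $\partial_\sigma,\partial_\varphi$ act by $-\lambda,-\kappa$. Thus the pairs \eqref{irr} realize every irreducible representation exactly once. They are essential by Theorem \ref{T2}(i). The last claim holds because every nonempty open set contains a generic point.
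\end{prf}

Call a pair {\it pressure-free} if its coefficients depend only on $t,\xx,w$ and the jets of $\UU$. These are the Lax pairs of the Euler--Helmholtz equations \eqref{EH}.

\begin{theorem}\label{T5}
Near a generic point, the pair \eqref{univ} is equivalent to a pressure-free pair if and only if $\rho(\partial_\varphi)=0$. In particular, the irreducible essential linear pressure-free pairs are, up to equivalence, exactly the systems \eqref{irr} with $\kappa=0$.
\end{theorem}

\begin{prf}
The series $a,b,\sigma$ in the section $s$ are built from $\UU$ alone. Hence $\mathsf{A}_1,\mathsf{A}_2$ are pressure-free modulo $\partial_\varphi$, which proves sufficiency.

Conversely, omit $\varphi_0$ and equation \eqref{lev0} from the description of $\PP$. The jets of $\UU$ are functions on the resulting manifold. Theorem \ref{T3} holds for it, with the components of $d_V\xx_0$ as free generators at level zero. So for a pressure-free pair, Step 4 gives a map $\Phi$ that does not depend on $\varphi_0$. Then $\rho(\partial_\varphi)=0$ by \eqref{rho}.
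\end{prf}

The known Eulerian pairs fit into the classification as follows. The scalar pair of \cite{LiYurov,Li2003} is \eqref{irr} with $n=\kappa=0$. The vector pair is reducible, since the line spanned by $\om$ is invariant. Its composition factors are \eqref{irr} with $\kappa=0$ and $n=0,1$.

For the first two equations of \eqref{aff}, the first integrals are the components of $\XX-(\lambda\sigma+\kappa\varphi)\,\om$ in the basis $\partial_a,\partial_b,\partial_\sigma$. So $\partial_\sigma$ and $\partial_\varphi$ act by translating the third component by $-\lambda$ and $-\kappa$. The representation of \cite{Morozov} is the case $\rho(\partial_\varphi)=0$, supplemented by the divergence constraint. For $\kappa\ne0$, Theorem \ref{T5} shows that neither this pair nor \eqref{irr} is equivalent to a pressure-free one, and hence to any of the earlier Eulerian pairs.

\end{document}
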